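\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponential growth of weak type bounds]{A short proof of the
exponential growth of weak type bounds for maximal operators defined by
radially decreasing densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 42B25}


\begin{abstract}
Aldaz and P\'erez L\'azaro proved in \cite{AlPe1} that, for radially
decreasing densities subject to a growth condition, the weak type $(p,p)$
constants of the centered maximal operator are exponentially large in the
dimension whenever $1\le p<6\log 2/\log 55\approx 1.0378$. We give a short,
self-contained proof of their theorem that uses no estimates for spherical
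caps. It rests on one inequality which is linear in the measure. Hence it
suffices to check this inequality for Lebesgue measure on a ball, where it
follows by completing a square. The resulting bounds are slightly better
than the original ones. For finite measures with bounded densities, they
grow exponentially for all $p\le 1.0427$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a locally finite Borel measure on $\mathbb{R}^d$, and write
$B(x,r)$ for the closed euclidean ball with center $x$ and radius $r$. The
centered Hardy-Littlewood maximal function of $g$ is
\begin{equation*}
M_\mu g(x):=\sup_{\{r>0:\ \mu(B(x,r))>0\}}
\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|g|\,d\mu .
\end{equation*}
We are interested in how the best constant $c_{p,d,\mu}$ in its weak type
$(p,p)$ inequality depends on $d$.

For Lebesgue measure and $p>1$, these constants stay bounded as
$d\to\infty$, by a theorem of E. M. Stein (cf. \cite{StSt}). Finite measures
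with bounded, radially decreasing densities behave differently.
J. M. Aldaz showed in \cite{A} that for them $c_{1,d,\mu}$ grows
exponentially, and A. Criado \cite{Cr} extended this to $p$ below roughly
$1.005$. Independently, Aldaz and J. P\'erez L\'azaro
\cite[Theorem 3.4]{AlPe1} obtained
\begin{equation}\label{old}
c_{p,d,\mu}\ge \frac{1}{4+\Theta(1/\sqrt d)}
\left(\frac{2^{1/p}}{55^{1/6}}\right)^d,
\qquad 1\le p<\frac{6\log 2}{\log 55}\approx 1.0378,
\end{equation}
where $\Theta(1/\sqrt d)$ is a positive term of exact order $1/\sqrt d$.
Their theorem allows infinite measures and unbounded densities, since it
only assumes the growth condition (\ref{hyp}) below. Larger ranges of $p$
were later found for particular measures: see \cite{CrSj} for gaussian
measure and for Lebesgue measure on a ball, and \cite{AlPe2} for power
weights. Those arguments use the explicit form of the density, and we know
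of no other proof of (\ref{old}).

In Theorem \ref{main} we prove (\ref{old}) under the original hypotheses,
in every dimension, and without the term $\Theta(1/\sqrt d)$. The difficulty
lies in showing that a certain ball, centered away from the origin, has
small measure. In \cite{AlPe1} this ball is halved by a reflection, and one
half is cut into three pieces. Two of the pieces are placed inside cones and
projected onto the sphere, and the resulting caps are measured by means of
trigonometric integrals and inequalities for the Gamma function. The proofs
in \cite{A} and \cite{Cr} also depend on such cap estimates. Here all of
this is replaced by Lemma \ref{twoballs}, in which the dimension enters only
through the fact that the volume of a ball is proportional to the $d$-th
power of its radius.

The rest of the argument follows earlier work. From \cite{AlPe1} we take the
test function, which is the characteristic function of a centered ball, and
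the idea of averaging it over a ball that covers half of its support.
Working at the last radius where the measure still grows quickly goes back
to \cite{A}, and we choose this radius as in \cite{Cr}. Enclosing the
intersection of two balls in a smaller ball is a classical device. It is
used in \cite{Cr}, and a similar inclusion proves \cite[Lemma 2.2]{Ba}. The
decomposition into level sets is standard too; in \cite{CrSj} it is applied
to the function $g$. What appears to be new is the inequality of Lemma
\ref{twoballs}, together with its proof by enclosing one intersection for
each level set {\em of the density}. None of the results just cited is
needed below.

\section{Notation and background results}

We denote Lebesgue measure by $\lambda^d$ and the euclidean norm by
$\|\cdot\|_2$. For $1\le p<\infty$ we set $1/q:=1-1/p$. By definition,
$c_{p,d,\mu}$ is the least $c$ such that
\begin{equation}\label{weak}
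\alpha\,\mu(\{M_\mu g\ge\alpha\})^{1/p}\le c\,\|g\|_{L^p(\mu)}
\end{equation}
for all $g\in L^p(\mu)$ and all $\alpha>0$. The best strong type $(p,p)$
constant $C_{p,d,\mu}$ is at least $c_{p,d,\mu}$, by Chebyshev's inequality.

From now on, $d\ge 1$ is arbitrary and $\mu$ is a nonzero, locally finite
measure on $\mathbb{R}^d$ of the form
\begin{equation}\label{defrad}
d\mu(y)=f(\|y\|_2)\,d\lambda^d(y),\qquad
f:(0,\infty)\to[0,\infty)\ \text{ nonincreasing}.
\end{equation}
As in \cite{AlPe1}, $f$ may be unbounded and may depend on $d$. The function
\begin{equation*}
m(R):=\mu(B(0,R))
\end{equation*}
is positive, finite and continuous on $(0,\infty)$.

We shall use two consequences of the monotonicity of $f$. First, for
$0<w\le 1$, a change of variables gives
\begin{equation}\label{scale}
m(wR)=w^d\int_{B(0,R)}f(w\|y\|_2)\,d\lambda^d(y)\ge w^d\,m(R).
\end{equation}
Second, for each $\tau>0$ the set $\{y: f(\|y\|_2)>\tau\}$ is, up to a null
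set, a ball $B(0,s(\tau))$ with $0\le s(\tau)\le\infty$, where
$B(0,\infty):=\mathbb{R}^d$. So by Tonelli's theorem, every Borel set $A$
satisfies
\begin{equation}\label{layers}
\mu(A)=\int_0^\infty\lambda^d\big(A\cap B(0,s(\tau))\big)\,d\tau .
\end{equation}

\section{Weak type $(p,p)$ bounds for radially decreasing densities}

Throughout this section,
\begin{equation*}
u:=\sqrt{\frac23},\qquad v:=\frac{\sqrt7}{6},\qquad
\beta:=\sqrt{\frac{9}{10}},\qquad h(R):=\frac{m(R)}{m(uR)} .
\end{equation*}
Thus $h$ is the function called $h_u$ in \cite{AlPe1}. Given $R>0$ and
$x\in B(0,R)$, we shall average over the ball
\begin{equation}\label{defD}
D:=B\left(x,\sqrt{\|x\|_2^2+v^2R^2}\right)
=\left\{y:\ \|y\|_2^2-2\langle x,y\rangle\le v^2R^2\right\}.
\end{equation}
Its measure is controlled by that of two balls centered at the origin.

\begin{lemma}\label{twoballs}
Let $\mu$ be as in (\ref{defrad}). For all $R>0$ and all $x\in B(0,R)$,
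\begin{equation}\label{key}
\mu(D)\le m(uR)+\beta^d\,m(R/u).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of (\ref{key}) are linear in $\mu$. Hence, by (\ref{layers}), we
may assume that $\mu$ is Lebesgue measure restricted to $B(0,s)$, with
$0<s\le\infty$.

If $s\le uR$, then $\mu(D)\le\mu(\mathbb{R}^d)=m(uR)$.

If $s\ge R/u$, note that the squared radius of $D$ is at most
$\frac{43}{36}R^2<\frac{27}{20}R^2=(\beta R/u)^2$. Thus
$\mu(D)\le\lambda^d(D)\le\beta^d\lambda^d(B(0,R/u))=\beta^d m(R/u)$.

Finally, let $uR<s<R/u$. By (\ref{defD}), every $y\in D\cap B(0,s)$
satisfies
\begin{align*}
\left\|y-\frac x4\right\|_2^2
&=\frac34\|y\|_2^2+\frac14\left(\|y\|_2^2-2\langle x,y\rangle\right)
+\frac{\|x\|_2^2}{16}\\
&\le\frac34s^2+\frac{7R^2}{144}+\frac{R^2}{16}
=\frac56(\beta s)^2+\frac16(uR)^2 .
\end{align*}
So $D\cap B(0,s)$ lies in a ball of radius $\max\{uR,\beta s\}$. The volume
of that ball is either $\lambda^d(B(0,uR))=m(uR)$ or
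$\beta^d\lambda^d(B(0,s))=\beta^d m(R/u)$.
\end{proof}

The second assertion of the next theorem is \cite[Theorem 3.4]{AlPe1}, with
$4$ in place of $4+\Theta(1/\sqrt d)$.

\begin{theorem}\label{main}
Let $\mu$ be as in (\ref{defrad}), let $1\le p<\infty$, and set
$T:=(10/9)^{d/4}$. If $\limsup_{R\to\infty}h(R)<T$, then
\begin{equation}\label{general}
c_{p,d,\mu}\ge\frac14\left(\frac{7}{24}\right)^{d/(2q)}
\Big(\min\Big\{T,\ \sup_{R>0}h(R)\Big\}\Big)^{1/p}.
\end{equation}
In particular, if
\begin{equation}\label{hyp}
\sup_{R>0}h(R)\ge\left(\frac{64}{55}\right)^{d/6}
\ge\limsup_{R\to\infty}h(R),
\end{equation}
then
\begin{equation}\label{new}
C_{p,d,\mu}\ge c_{p,d,\mu}\ge
\frac14\left(\frac{2^{1/p}}{55^{1/6}}\right)^d,
\end{equation}
and $2^{1/p}55^{-1/6}>1$ whenever $p<6\log2/\log55$.
\end{theorem}

\begin{proof}
Call $R>0$ {\em admissible} if $h(R)\le T$ and $h(R/u)\le T$. For such an
$R$ we have $m(R/u)\le T^2m(uR)=\beta^{-d}m(uR)$. So for every
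$x\in B(0,R)$, Lemma \ref{twoballs} gives $\mu(D)\le 2m(uR)$. On the other
hand, by (\ref{defD}), $D$ contains
$\{y\in B(0,vR):\langle x,y\rangle\ge0\}$, and by symmetry this set has
measure at least $m(vR)/2$. Therefore
\begin{equation*}
M_\mu\chi_{B(0,vR)}\ge\alpha:=\frac{m(vR)}{4\,m(uR)}
\qquad\text{on } B(0,R).
\end{equation*}
Using (\ref{weak}), and then (\ref{scale}) with $w=v/u=\sqrt{7/24}$, we get
\begin{equation}\label{admissible}
\begin{split}
c_{p,d,\mu}\ge\alpha\left(\frac{m(R)}{m(vR)}\right)^{1/p}
&=\frac14\left(\frac{m(vR)}{m(uR)}\right)^{1/q}h(R)^{1/p}\\
&\ge\frac14\left(\frac7{24}\right)^{d/(2q)}h(R)^{1/p}.
\end{split}
\end{equation}

If $h\le T$ everywhere, then every $R$ is admissible, and (\ref{general})
follows by taking the supremum in (\ref{admissible}). Otherwise, since $h$
is continuous and eventually smaller than $T$, there is a largest $R$ with
$h(R)=T$, and $h<T$ on $(R,\infty)$. This $R$ is admissible, so
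(\ref{admissible}) again yields (\ref{general}).

Now assume (\ref{hyp}). Since $(64/55)^2<1.36<(10/9)^3$, we have
$(64/55)^{d/6}<T$. Hence (\ref{general}) applies, and the minimum appearing
there is at least $(64/55)^{d/6}$. As $(24/7)^3<55$, we conclude that
\begin{equation*}
c_{p,d,\mu}\ge\frac14\,55^{-d/(6q)}\left(\frac{64}{55}\right)^{d/(6p)}
=\frac14\left(\frac{2^{1/p}}{55^{1/6}}\right)^d .
\end{equation*}
The last assertion follows by taking logarithms.
\end{proof}

For the measures studied in \cite{A}, the bound (\ref{general}) gives a
somewhat longer range of exponents than \cite[Corollary 3.9]{AlPe1}. We have
not tried to optimize the constants.

\begin{corollary}\label{finite}
Let $\mu$ be as in (\ref{defrad}), with $f$ bounded and $\mu$ finite. Then
for $1\le p<\infty$,
\begin{equation*}
c_{p,d,\mu}\ge\frac{b_p^{\,d}}{4},\qquad\text{where}\quad
b_p:=\left(\frac7{24}\right)^{1/(2q)}\left(\frac{10}9\right)^{1/(4p)} .
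\end{equation*}
Moreover, $b_p>1$ exactly when
\begin{equation*}
p<1+\frac{\log(10/9)}{2\log(24/7)}=1.0427\ldots
\end{equation*}
\end{corollary}

\begin{proof}
Since $\mu$ is finite, $h(R)\to1<T$ as $R\to\infty$. As $R\to0$, the quotient
$m(R)/\lambda^d(B(0,R))$ tends to $f(0+)\in(0,\infty)$, so
$h(R)\to u^{-d}>T$. Thus (\ref{general}) holds with the minimum equal to
$T$. Finally, $4p\log b_p=\log(10/9)-2(p-1)\log(24/7)$.
\end{proof}

\begin{remark}
With other constants, the same argument recovers the result on doubling
measures in \cite[Theorem 3.12]{AlPe1}. It shows that for each
$p_0\in[1,\infty)$ there are $t_0\in(0,1)$ and $b>1$ such that the measures
$d\mu=\|y\|_2^{-td}d\lambda^d$ satisfy $c_{p,d,\mu}\ge b^{(1-t)d}/4$ for all
$d\ge1$, $p\in[1,p_0]$ and $t\in[t_0,1)$.

Indeed, fix $a\in(1/2,\,2^{1/p_0-1})$, and put
$\theta:=(a^2-1/4)/2\in(0,3/8)$ and $\gamma:=\sqrt{1-\theta^2}$. Define $D$
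by (\ref{defD}) with $R=1$ and with $1/2$ in place of $v$. Its radius is at
most $\sqrt5/2<2\gamma$. If $s>a$, then
$1/4+\theta=a^2-\theta\le(1-\theta)s^2$, because $a<1$. So every
$y\in D\cap B(0,s)$ satisfies
\begin{equation*}
\|y-\theta x\|_2^2\le(1-\theta)s^2+\theta\left(\tfrac14+\theta\right)
\le\gamma^2s^2 .
\end{equation*}
Treating the cases $s\le a$, $s\ge2$ and $a<s<2$ as in Lemma
\ref{twoballs}, we obtain $\mu(D)\le m(a)+\gamma^dm(2)$.

Define $t_0$ by $4^{1-t_0}\gamma=1$. Since $m(r)=m(1)\,r^{(1-t)d}$ and
$2/a<4$, for $t\in[t_0,1)$ we have $\mu(D)\le2m(a)$. Testing (\ref{weak}) on
$\chi_{B(0,1/2)}$ as before gives
\begin{equation*}
c_{p,d,\mu}\ge\frac{m(1/2)^{1/q}\,m(1)^{1/p}}{4\,m(a)}
=\frac14\left(\frac{2^{1/p-1}}{a}\right)^{(1-t)d},
\end{equation*}
so we may take $b:=2^{1/p_0-1}/a$. Stronger results for these measures can
be found in \cite{AlPe2}.
\end{remark}

\end{document}
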